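\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\title{The focusing logarithmic Schrödinger equation: instability of breathers and lifespan of nonlinear superposition}
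\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The focusing logarithmic Schrödinger equation has a stable soliton, the Gausson, and a family of explicit Gaussian breathers. We prove that these breathers are generically unstable, in every dimension. For an open and dense set of amplitudes, which contains all the large ones, arbitrarily small smooth perturbations drive the solution away from the set of all Gaussian functions. The corresponding multi-breathers are neither unique nor stable. In dimension one, the remaining amplitudes form a nowhere dense set of positive measure, and we show that the largest Floquet exponent bounds the growth rate of all perturbations for the nonlinear flow. This allows us to compute, up to a bounded error, the time at which the superposition of two distant unstable breathers breaks down. It is proportional to the square of their distance.
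\end{abstract}

\section{Introduction}

\subsection{Setting}

This article deals with the equation
\begin{equation*}
i\,\partial_t u+\tfrac12\Delta u+\lambda u\ln|u|^2=0,\qquad x\in\R^d,
\end{equation*}
proposed by Bia{\l}ynicki-Birula and Mycielski \cite{BBM76}; see \cite{Carles} for a survey. Solutions disperse when $\lambda<0$ \cite{CG}. We consider the focusing case $\lambda>0$. The change of variables $(t,x)\mapsto(2\lambda t,\sqrt{2\lambda}\,x)$ reduces it to $\lambda=\frac12$, that is
\begin{equation}\label{lognls}
i\,\partial_t u+\tfrac12\Delta u+F(u)=0,\qquad F(z)\coloneqq z\ln|z|.
\end{equation}
The flow preserves the set of Gaussian functions
\[
\mathcal G\coloneqq\bigl\{b\,e^{-x^\top Ax+p\cdot x}\ :\ b\in\C,\ p\in\C^d,\ A=A^\top\in M_d(\C),\ \Re A>0\bigr\}.
\]
In dimension one, the Gaussian solutions centered at the origin are
\begin{equation}\label{breather}
B(t,x)=\frac{\kappa}{\sqrt{r(t)}}\exp\Bigl[i\phi(t)-\frac{x^2}{2r(t)^2}+i\,\frac{\dot r(t)}{r(t)}\,\frac{x^2}2\Bigr],\qquad \ddot r=\frac1{r^3}-\frac1r,
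\end{equation}
where $\kappa>0$ and $\dot\phi=\ln(\kappa r^{-1/2})-\frac12r^{-2}$. The amplitude of their oscillations is measured by the first integral
\[
E\coloneqq\dot r^2+r^{-2}+2\ln r\in[1,\infty),
\]
which we call the \emph{level} of $B$. The level $E=1$ gives $r\equiv1$: this is the \emph{Gausson}. For $E>1$ the width $r$ is periodic and $B$ is a \emph{breather}. We write $T$ for the period of $r$ and $r_+$ for its maximum. In dimension $d$, breathers are tensor products of $d$ solutions \eqref{breather}, up to a rotation.

These solutions were studied by Ferriere in \cite{F1}, where the questions of the stability of breathers and of multi-breathers are raised. We show that the answer is generically negative. We also show that this instability determines how long the superposition principle of \cite{F1} remains valid.

\subsection{Known results}

The energy space is the Orlicz--Sobolev space $W\coloneqq\{v\in H^1(\R^d):|v|^2\ln|v|^2\in L^1\}$. The Schwartz space is continuously embedded in it.

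\begin{theorem}[\cite{CH,Caz}]\label{th:cauchy}
Every datum in $W$ generates a unique solution $u\in\mathcal C_b(\R,W)$ of \eqref{lognls}. Its mass and its energy are conserved.
\end{theorem}

All solutions below are of this type. Uniqueness comes from the inequality of Cazenave and Haraux \cite[Lemma~1.1.1]{CH},
\begin{equation}\label{CH}
\bigl|\Im\bigl((F(z_2)-F(z_1))(\bar z_2-\bar z_1)\bigr)\bigr|\le|z_2-z_1|^2.
\end{equation}
If $u$ is a solution and $U$ solves \eqref{lognls} with a right-hand side $\mathcal E$, it gives
\begin{equation}\label{L2est}
\Bigl|\frac{\diff}{\diff t}\norm{u-U}_{L^2}\Bigr|\le\norm{u-U}_{L^2}+\norm{\mathcal E}_{L^2}.
\end{equation}

The Gausson is orbitally stable in $W$ \cite{Caz,Ardila}. The proof is variational and says nothing about breathers. For those, the known results rest on \eqref{L2est}. The first one was motivated by the simulations of \cite{BCST}; we state it for $d=1$.

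\begin{theorem}[{\cite[Theorem~1.10]{F1}}]\label{th:F1}
Let $G$ be a sum of $N$ translates of solutions \eqref{breather}, with widths at most $r_+$ and centers at mutual distances at least $L$. If $L$ is large, the solution with $u(0)=G(0)$ satisfies
\[
\norm{u(t)-G(t)}_{L^2}\le CL^{3/2}e^{-L^2/(8r_+^2)}\,e^{t},\qquad t\ge0.
\]
\end{theorem}

Thus superposition lasts at least for a time of order $L^2$; see \cite{CD} for a semiclassical counterpart. Next, given Gaussian solutions with distinct velocities, there is a solution which converges to their sum in $L^2$ at the rate $e^{-ct^2}$ \cite{F2}. It is the only one with this rate. Whether other multi-breathers converge more slowly is left open in \cite{F2}.

To our knowledge, no breather of \eqref{lognls} was known to be stable or unstable. The instability found by Carles and Su \cite{CS} is caused by an external repulsive potential. For the logarithmic Klein--Gordon equation, Koutvitsky and Maslov \cite{KM} reduced the linear stability of Gaussian pulsons to Hill equations and computed a stability chart.

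\subsection{Main results}

\subsubsection{Instability of breathers}

Linearized around \eqref{breather}, the equation decouples along the Hermite polynomials (Section~\ref{sec:lens}). The coefficient $c(t)\in\C$ of the $n$-th polynomial solves the $\R$-linear periodic system
\begin{equation}\label{mode}
i\dot c=\frac n{r^2}\,c-\Re c.
\end{equation}
Let $\mathcal M_n(E)\in SL_2(\R)$ be its monodromy matrix, and let $e^{\mu_n(E)T}$ be the spectral radius of $\mathcal M_n(E)$. For $E=1$ the system is autonomous, with frequency $\sqrt{n(n-1)}$, and we set $\mu_n(1)=0$. Define
\[
\mu(E)\coloneqq\sup_{n\ge0}\mu_n(E),\qquad \U\coloneqq\{E>1:\mu(E)>0\}.
\]

\begin{theorem}[The unstable levels]\label{th:U}
The set $\U$ is open and dense in $(1,\infty)$, and it contains $[6,\infty)$. The Lebesgue measure of $\U\cap(1,1+h)$ is $O(h^{3/2})$ as $h\to0$.
\end{theorem}

Hence the spectrally stable levels form a compact nowhere dense set of positive measure. The Gausson is a point of density of this set, and is also a limit of unstable breathers. The condition $E\ge6$ holds as soon as $r_+\ge e^3$ or $\min r\le\frac13$. It covers the breather drawn in \cite[Figure~3]{F1} in connection with rogue waves, for which $r_+=35$.

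The next result shows that the instability is nonlinear, and that no modulation of the parameters can account for it.

\begin{theorem}[Instability of breathers]\label{th:inst}
Let $d\ge1$ and let $B=B^1\otimes\dots\otimes B^d$ be a breather whose factor $B^1$ has level $E\in\U$. Set $\mu=\mu(E)$. There are $\varepsilon_0,\delta_0>0$ and solutions $u_\delta$, $0<\delta\le\delta_0$, such that $u_\delta(0)-B(0)=O(\delta)$ in the Schwartz space and
\[
\dist_{L^2}\bigl(u_\delta(t_\delta),\mathcal G\bigr)\ge\varepsilon_0,\qquad t_\delta\coloneqq\frac1\mu\ln\frac{\delta_0}\delta.
\]
In particular, $B$ is orbitally unstable in $W$.
\end{theorem}

\begin{theorem}[Multi-breathers]\label{th:multi}
Let $B_1,\dots,B_N$ be Gaussian solutions on $\R^d$ with distinct velocities, where $N\ge1$ and $B_1$ is a breather as in Theorem~\ref{th:inst}.
\begin{enumerate}
\item[(i)] There are pairwise distinct solutions $u_\alpha$, $\alpha\in\R$, with $\norm{u_\alpha(t)-\sum B_k(t)}_{L^2}=O(e^{-\mu t})$ as $t\to+\infty$.
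\item[(ii)] For every $\delta\in(0,\delta_0]$ and every large enough $\tau$, there is a solution $u$ such that
\[
\Bigl\|u(\tau)-\sum_kB_k(\tau)\Bigr\|_W\le C\delta,\qquad
\dist_{L^2}\Bigl(\Bigl(u-\sum_{k\ge2}B_k\Bigr)(\tau+t_\delta),\,\mathcal G\Bigr)\ge\frac{\varepsilon_0}2.
\]
\end{enumerate}
\end{theorem}

\subsubsection{Nonlinear superposition}

Since $F$ is not Lipschitz at $0$, a perturbation which is small in $L^2$ need not follow the linearized equation: it may dominate the breather in its tails. Nevertheless, the linearized equation gives the correct rate of growth.

\begin{theorem}[Superposition with the sharp rate]\label{th:rate}
Let $d=1$ and let $B^1,\dots,B^N$ be solutions \eqref{breather}, with levels $E_k\ge1$ and widths at most $r_+$. Set $\mu=\max_k\mu(E_k)$. For every $\eta>0$ there is $C>0$ with the following property. If $G(t,x)=\sum B^k(t,x-x_k)$ and $L\coloneqq\min_{j\ne k}|x_j-x_k|\ge1$, then every solution $u$ satisfies
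\[
\norm{u(t)-G(t)}_{L^2}\le C\Bigl(\norm{u(0)-G(0)}_{L^2}+L^{3/2}e^{-L^2/(8r_+^2)}\Bigr)e^{(\mu+\eta)t},\qquad t\ge0.
\]
For $N=1$, the term containing $L$ is absent.
\end{theorem}

One always has $\mu\le\frac12$, to be compared with the rate $1$ of Theorem~\ref{th:F1}. By Theorem~\ref{th:inst}, a positive $\mu$ cannot be replaced by a smaller number. For $E\notin\U$, the theorem rules out any exponential instability of the breather.

Finally, consider two copies of a breather \eqref{breather} of level $E>1$, with no perturbation added. Let $G(t,x)=B(t,x)+e^{i\theta}B(t,x-L)$, let $u$ be the solution with $u(0)=G(0)$, and set
\[
T_L(\varepsilon)\coloneqq\inf\{t\ge0:\norm{u(t)-G(t)}_{L^2}\ge\varepsilon\}.
\]

\begin{theorem}[Lifespan of superposition]\label{th:life}
\leavevmode
\begin{enumerate}
\item[(i)] If $E\notin\U$, then $T_L(\varepsilon)/L^2\to\infty$ as $L\to\infty$, for every $\varepsilon>0$.
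\item[(ii)] Let $E\in\U$ and $r(0)<r_+$. Let $n\ge3$ be the largest integer such that $\mu_n(E)=\mu(E)$. There is $\theta_0\notin\frac\pi2\Z$ such that, for all $\theta\notin\theta_0+\pi\Z$ and all small enough $\varepsilon>0$,
\[
T_L(\varepsilon)=\frac1{\mu(E)}\Bigl(\frac{L^2}{4r_+^2}-n\ln L\Bigr)+O(1)\qquad\text{as }L\to\infty.
\]
\end{enumerate}
\end{theorem}

The time scale $L^2$ found in \cite{F1} is therefore optimal for such a pair exactly when $E\in\U$. Part (ii) includes two breathers in phase or in opposition. Taking the tensor product with a Gausson gives the same statement in every dimension.

\begin{rem}
We do not decide whether the breathers with $E\notin\U$ are orbitally stable: a subexponential instability remains possible. For $d\ge2$, we do not study the stability of the Gaussian solutions which are not tensor products.
\end{rem}

\subsection{Outline of the paper}

Theorem~\ref{th:U} is proved in Section~\ref{sec:lin}. The systems \eqref{mode} are Hill equations. Their resonances are dense, and the difficulty is to show that these resonances open gaps. We do not estimate the gaps. We show that a closed gap would force a reality property in complex time, which fails near a singularity of $r$. Section~\ref{sec:inst} contains the proofs of Theorems~\ref{th:inst} and~\ref{th:multi}. Theorems~\ref{th:rate} and~\ref{th:life} are proved in Section~\ref{sec:sup}. The key point there is that the nonlinear exchange of mass between a breather and a perturbation takes place in a thin layer, where both have the same size, and that the perturbation cannot stay concentrated in this layer.

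\section{Parametric resonance}\label{sec:lin}

\subsection{From \eqref{lognls} to Hill equations}\label{sec:lens}

Let $\diff\gamma=\pi^{-1/2}e^{-y^2}\diff y$ and $\mathcal A=-\frac12\partial_y^2+y\partial_y$. The normalized Hermite polynomials $h_n$, with positive leading coefficients, form an orthonormal basis of $L^2(\gamma)$, and $\mathcal Ah_n=nh_n$. Let $B$ be given by \eqref{breather}, let $y=x/r(t)$ and $w=w(t,y)$. Then $\norm{Bw}_{L^2}=\norm B_{L^2}\norm w_{L^2(\gamma)}$. Since $\partial_xB/B=-y/r+i\dot ry$, we have
\begin{equation}\label{lens}
\bigl(i\partial_t+\tfrac12\partial_x^2+\ln|B|\bigr)(Bw)=B\,\bigl(i\partial_tw-r^{-2}\mathcal Aw\bigr).
\end{equation}
Moreover $F(Bw)=Bw\ln|B|+BF(w)$. Hence $Bw$ solves \eqref{lognls} if and only if
\begin{equation}\label{eqw}
i\partial_tw-r^{-2}\mathcal Aw+F(w)=0.
\end{equation}
As $F(1+z)=\Re z+O(|z|^2)$, the linearization at $w=1$ in the direction $c(t)h_n$ is \eqref{mode}. For $r\equiv1$ these are the small oscillations of the Gausson, see \cite{BBM79}.

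\begin{lem}\label{lem:mu}
We have $\mu_0=\mu_1=\mu_2=0$ and $\mu_n(E)\le\min(\frac12,C(E)/n)$. For $E\in\U$, the supremum $\mu(E)$ is thus attained, at finitely many indices, all at least $3$.
\end{lem}

\begin{proof}
For $n=0,1,2$, the system \eqref{mode} has the periodic solutions $i$, $\frac1r-i\dot r$ and $\frac{\dot r}r+\frac i2(r^{-2}-1-\dot r^2)$ respectively. For any solution, $\frac{\diff}{\diff t}|c|^2=\Im c^2$, which gives $\mu_n\le\frac12$. Also $\frac{\diff}{\diff t}\Re c^2=2nr^{-2}\Im c^2+O(|c|^2)$. The derivative of $|c|^2-\frac{r^2}{2n}\Re c^2$ is therefore $O(|c|^2/n)$.
\end{proof}

The set $\U=\bigcup_n\{|\Tr\mathcal M_n|>2\}$ is open. To go further, we use the time $s$ defined by $\diff s=r^{-2}\diff t$, and denote $\diff/\diff s$ by a prime. Put $\xi=1/r$ and $p=\xi'=-\dot r$. Then
\begin{equation}\label{xi}
\xi''=\frac1\xi-\xi,\qquad p^2=P(\xi)\coloneqq E-\xi^2+2\ln\xi.
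\end{equation}
For $n\ge1$, setting $a=\Re c$ gives $a'=n\Im c$, and \eqref{mode} becomes
\begin{equation}\label{hill}
a''+Q_na=0,\qquad Q_n\coloneqq n^2-\frac n{\xi^2}.
\end{equation}
Let $\xi_-<1<\xi_+$ be the zeros of $P$. We take $\xi(0)=\xi_-$ and call $\ell=\ell(E)$ the half-period, so that $\xi$ is even and $\xi(\ell)=\xi_+$. Since $p''+(1+\xi^{-2})p=0$, Sturm's theorem gives $\ell<\pi$. For $E=1+2\varepsilon^2$ and $\varphi=\pi s/\ell$, the Lindstedt expansion of \eqref{xi} reads
\begin{equation}\label{lind}
\xi=1-\varepsilon\cos\varphi+\varepsilon^2\Bigl(\frac14-\frac{\cos2\varphi}{12}\Bigr)+O(\varepsilon^3),\qquad \ell=\frac\pi{\sqrt2}\Bigl(1-\frac{\varepsilon^2}{12}\Bigr)+O(\varepsilon^3).
\end{equation}
In particular the function $\ell$, which is analytic on $(1,\infty)$, is constant on no interval.

Let $a_e$ and $a_o$ be the even and odd solutions of \eqref{hill} with $a_e(0)=a_o'(0)=1$. Since $Q_n$ is even, $\Tr\mathcal M_n=2(a_ea_o'+a_e'a_o)(\ell)$, see \cite[Chapter~1]{MW}. Using the Wronskian, we get
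\begin{equation}\label{trace}
\Tr\mathcal M_n-2=4a_e'(\ell)a_o(\ell),\qquad \Tr\mathcal M_n+2=4a_e(\ell)a_o'(\ell).
\end{equation}
The Prüfer angle $\vartheta$ of a real solution is defined by $(a,a')=\rho\,(\sin\vartheta,n\cos\vartheta)$, $\rho>0$. It satisfies
\begin{equation}\label{prufer}
\vartheta'=n-\xi^{-2}\sin^2\vartheta.
\end{equation}
The angles of $a_o$ and $a_e$ start from $0$ and $\frac\pi2$, so that $\vartheta_o<\vartheta_e$.

\subsection{Density of the unstable levels}

The following statement says that the high periodic gaps never close.

\begin{prop}\label{prop:coex}
Let $I\subset(1,\infty)$ be a compact interval. If $n$ is large enough, there is no $E\in I$ for which $a_e'(\ell)=a_o(\ell)=0$.
\end{prop}

\begin{proof}[Proof of the density of $\U$]
Let $I$ be a compact interval with nonempty interior. By \eqref{prufer}, $\vartheta_o(\ell)=n\ell(E)+O(1)$ on $I$. As $\ell$ is not constant, for large $n$ the analytic function $E\mapsto a_o(\ell)$ changes sign at an interior point of $I$. At this point $a_e'(\ell)\ne0$, by Proposition~\ref{prop:coex}. Then \eqref{trace} shows that $\Tr\mathcal M_n>2$ somewhere in $I$.
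\end{proof}

To prove the proposition, we first continue $\xi$ to complex times. Let $\mathcal D=\{\Re\zeta>0,\ \Im\zeta>0\}$ and $\sigma_*=\int_0^{\xi_-}|P|^{-1/2}$.

\begin{lem}\label{lem:cont}
The function $\xi$ extends holomorphically to a neighborhood of $\Pi\coloneqq[0,\ell]+i[0,\sigma_*)$, and is bounded on $\Pi$ uniformly for $E\in I$. In the interior of $\Pi$ we have $\xi\in\mathcal D$ and $\xi'=\sqrt{P(\xi)}$, with the principal square root. On the left side of $\Pi$, $\xi$ is real and decreases from $\xi_-$ to $0$. On the right side, $\xi$ is real and $\xi\ge\xi_+$.
\end{lem}

\begin{proof}
For $\zeta\in\mathcal D$, write $\zeta^2=\rho e^{i\alpha}$ with $0<\alpha<\pi$. Then $\Im P(\zeta)=\alpha-\rho\sin\alpha$. If this vanishes, then $\rho>1$ and $\rho\cos\alpha=\alpha\cot\alpha<1$, so $\Re P(\zeta)>0$. Thus $P(\mathcal D)$ avoids $(-\infty,0]$, and $\Phi(\zeta)=\int_{\xi_-}^\zeta P^{-1/2}$ satisfies $\Re\Phi'>0$ on the convex set $\mathcal D$. It follows that $\Phi$ is injective on $\mathcal D$. It is continuous on $\overline{\mathcal D}$, and it tends to infinity with $\zeta$ because $\Phi'\sim i/\zeta$.

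On the real axis, the boundary values of $\sqrt P$ are $i|P|^{1/2}$ on $(0,\xi_-)$, then $|P|^{1/2}$ on $(\xi_-,\xi_+)$, and $-i|P|^{1/2}$ on $(\xi_+,\infty)$. So $\Phi$ maps these intervals onto $i(0,\sigma_*)$, $(0,\ell)$ and $\ell+i(0,\infty)$. On the positive imaginary axis, $\Im\Phi\ge\Im\Phi(0)=\sigma_*$ since $\Re\Phi'\ge0$. Hence the interior of $\Pi$ does not meet the boundary of $\Phi(\mathcal D)$. It meets $\Phi(\mathcal D)$ near the bottom side, so it is contained in $\Phi(\mathcal D)$.

The required extension is $\Phi^{-1}$. It is holomorphic across the three sides, because $\Phi$ extends to a local biholomorphism at each point of $(0,\infty)\setminus\{\xi_\pm\}$, and so does $(\Phi-\Phi(\xi_\pm))^2$ at $\xi_\pm$. The uniform bound follows from $|\xi'|\le C|\xi|$ for $|\xi|\ge1$.
\end{proof}

We now use the Liouville--Green approximation along a progressive path, as in \cite[Chapter~6]{Olver}. Complex turning points were used in \cite{Grigis} to estimate the gaps of Hill equations with trigonometric polynomial potentials. For a nonvanishing function $k$, set
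\[
\Omega_k\coloneqq k^{1/2}(k^{-1/2})''.
\]
The function $A=k^{-1/2}\exp(i\int k)$ solves $A''+(k^2-\Omega_k)A=0$.

\begin{proof}[Proof of Proposition \ref{prop:coex}]
Define $\sigma_n\in(0,\sigma_*)$ by $\xi(i\sigma_n)=\frac12n^{-1/2}$. We work on the segment $s=x+i\sigma_n$, $0\le x\le\ell$. All estimates are uniform for $E\in I$.

\emph{Step 1: the potential on the segment.} If $\zeta\in\overline{\mathcal D}$ and $0<|\zeta|\le\rho_0$, with $\rho_0$ small, then $\Im P(\zeta)\in[0,\pi]$ and $-\Re P(\zeta)$ is large. So, as long as $|\xi|\le\rho_0$, we have $0\le\Re\xi'\le\Im\xi'$ and $\Im\xi'\ge1$. In this disc $|\xi|$ increases with $x$, so $\xi$ does not return to the disc after leaving it. Before it leaves,
\[
\Im\xi\ge x,\qquad \tfrac12n^{-1/2}\le\Re\xi\le\tfrac12n^{-1/2}+\Im\xi.
\]
For large $n$ we conclude that, on the whole segment,
\[
n^{-1/2}+x\lesssim|\xi|\lesssim1,\qquad|\xi\pm n^{-1/2}|\asymp|\xi|,\qquad|\xi'|^2\lesssim\ln n.
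\]
Therefore $|Q_n|\asymp n^2$, $|Q_n'|\lesssim n(\ln n)^{1/2}|\xi|^{-3}$ and $|Q_n''|\lesssim n(\ln n)|\xi|^{-4}$. Moreover $\Im Q_n\ge0$, because $\xi\in\overline{\mathcal D}$. Let $k$ be the square root of $Q_n$ lying in $\overline{\mathcal D}$. Then $|k|\asymp n$ and
\begin{equation}\label{wkb}
\frac{|k'|}{|k|^2}+\int_0^\ell\frac{|\Omega_k|}{|k|}\diff x\lesssim\frac{\ln n}{\sqrt n}.
\end{equation}

\emph{Step 2: a particular solution.} Let $a=Ag$ be the solution of \eqref{hill} with $g=1$ and $g'=0$ at $x=\ell$. From $(A^2g')'=-\Omega_kA^2g$ we get
\[
g'(x)=\int_x^\ell\frac{k(x)}{k(x')}\,e^{2i\int_x^{x'}k}\,(\Omega_kg)(x')\diff x',\qquad
g(x)=1-\int_x^\ell\frac{e^{2i\int_x^{x'}k}-1}{2ik(x')}\,(\Omega_kg)(x')\diff x'.
\]
The exponentials have modulus at most $1$, since $\Im k\ge0$. By \eqref{wkb} and Gronwall's lemma, $g=1+o(1)$ and $g'=o(n)$. At the left end $Q_n=-3n^2$, so
\begin{equation}\label{left}
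\frac{a'}{a}(i\sigma_n)=ik+o(n)=-\sqrt3\,n+o(n).
\end{equation}
On the right side of $\Pi$, $Q_n$ is positive. At the right end, $k$ is thus real and $k'$ is imaginary, and $a'/a=ik-k'/(2k)$ is imaginary.

\emph{Step 3: conclusion.} The solution $a$ is holomorphic on $\Pi$. Normalize it by $a(\ell+i\sigma_n)=1$. Along a vertical side, \eqref{hill} is the real equation $\partial_\sigma^2a=Q_na$, where $\partial_\sigma a=ia'$. The property $(a,a')\in\R\times i\R$ therefore propagates along each vertical side. It holds at $\ell+i\sigma_n$, hence at $\ell$. Suppose that $a_e'(\ell)=a_o(\ell)=0$. Then $a(\ell)=a(0)a_e(\ell)$ and $a'(\ell)=a'(0)a_o'(\ell)$, where $a_e(\ell)$ and $a_o'(\ell)$ are real and nonzero. So the property holds at $0$, hence at $i\sigma_n$. This contradicts \eqref{left}.
\end{proof}

\subsection{Large oscillations}

\begin{prop}\label{prop:large}
If $E\ge6$, then $\Tr\mathcal M_3(E)<-2$.
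\end{prop}

\begin{proof}
Take $n=3$. By \eqref{trace} and $\vartheta_o<\vartheta_e$, it suffices to prove that $\vartheta_e(\ell)<2\pi$ and $\vartheta_o(\ell)>\frac{3\pi}2$. Note that $P(\frac1{16})>0$, so $\xi_-<\frac1{16}$.

\emph{The first inequality.} Define $s_1\in(0,\ell)$ by $\xi(s_1)=\frac12$, and let $\psi=\arg(p+i\xi)\in(0,\frac\pi2]$ on $[0,\ell]$. On $[0,s_1]$ we have $Q_3\le Q_1$, and $\xi''+Q_1\xi=0$. By Sturm comparison, $a_e>0$ and $a_e'/a_e\ge p/\xi$ there. Hence $\vartheta_e(s_1)\le\arctan(3\tan\psi(s_1))\le3\psi(s_1)$. On $[s_1,\ell]$,
\[
\psi'=1-\frac1{p^2+\xi^2}=1-\frac1{E+2\ln\xi}\ge\frac34,
\]
and $\psi(\ell)=\frac\pi2$. As $\vartheta_e'\le3$, we obtain $\vartheta_e(\ell)\le3\psi(s_1)+4(\frac\pi2-\psi(s_1))<2\pi$.

\emph{The second inequality.} Let $\mathcal L=\partial_s^2+Q_3$. The inequality means that $-\mathcal L$, with a Dirichlet condition at $0$ and a Neumann condition at $\ell$, has at least two negative eigenvalues. So we look for a plane of functions vanishing at $0$ on which $q(f)=\int_0^\ell(Q_3f^2-f'^2)$ is positive definite.

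Let $f_0=3p^2\xi-\xi^3+3\xi$. Both $\xi$ and $f_0$ have zero derivative at $0$ and $\ell$, and \eqref{xi} gives
\[
\mathcal L\xi=8\xi-\frac2\xi,\qquad\mathcal Lf_0=12\,\xi.
\]
Set $X=\int_0^\ell\xi^2$. Integrations by parts give $\int_0^\ell\xi f_0=2X$ and $\int_0^\ell p^2=X-\ell$. Since $P\ge4$ on $[\frac12,1]$,
\[
X-\ell=\int_{\xi_-}^{\xi_+}\sqrt P\ge1+\int_1^{\sqrt6}\sqrt{6-\zeta^2}\diff\zeta\ge1+\frac{3\pi}2-\sqrt6>\pi>\ell.
\]
For $f=\alpha f_0+\beta\xi$ and $m=3|\alpha|+|\beta|$, it follows that
\[
q(f)=24X\alpha^2+24X\alpha\beta+(8X-2\ell)\beta^2\ge X(24\alpha^2+24\alpha\beta+7\beta^2)\ge\frac\pi7m^2.
\]
It remains to correct the value at $0$. Let $\chi(s)=(1-s/\xi_-)_+$ and $\tilde f=f-b\,\xi\chi$, where $b=f(0)/\xi_-$ satisfies $|b|\le m$. As $\xi''\le1/\xi_-$, we have $\xi\le\frac32\xi_-$ on $[0,\xi_-]$. On this interval $|\xi\mathcal Lf|\le2m$. Thus
\[
\Bigl|\int_0^\ell\xi\chi\,\mathcal Lf\Bigr|\le m\xi_-,\qquad q(\xi\chi)=\int_0^\ell\bigl((8\xi^2-2)\chi^2-\xi^2\chi'^2\bigr)\ge-3\xi_-.
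\]
Finally $\tilde f(0)=0$ and $q(\tilde f)\ge(\frac\pi7-5\xi_-)m^2$, which is positive for $m\ne0$.
\end{proof}

\subsection{Small oscillations}

We use the following criterion.

\begin{lem}\label{lem:crit}
Let $Q$ and $k>0$ be smooth real functions with a common period. If $a''+Qa=0$ has a real Floquet multiplier, then
\[
\dist\Bigl(\oint k,\ \pi\Z\Bigr)\le\oint\frac{|Q-k^2+\Omega_k|}k,
\]
where the integrals are taken over one period.
\end{lem}

\begin{proof}
In the variable $\tau=\int k$, the function $b=k^{1/2}a$ solves $b_{\tau\tau}+(1+V)b=0$, with $V=(Q-k^2+\Omega_k)/k^2$. Its Prüfer angle has derivative $1+V\sin^2\vartheta$. For a real Floquet solution, the increment of this angle over a period belongs to $\pi\Z$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:U}]
Let $E=1+2\varepsilon^2$ with $\varepsilon>0$ small, and suppose that $\mu_n(E)>0$. Then $n\ge3$. The constants below do not depend on $n$.

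We first show that $n\gtrsim1/\varepsilon$. Put $\nu^2=\frac12n(n-1)\ge3$. By \eqref{lind}, the potential of \eqref{hill} in the variable $\varphi$ is
\[
Q=\nu^2-\varepsilon n\cos\varphi-\varepsilon^2\Bigl(\frac{\nu^2}6+\frac n2+\frac{5n}6\cos2\varphi\Bigr)+O(n^2\varepsilon^3).
\]
Take $k=\nu e^g$ with $g=\varepsilon g_1\cos\varphi+\varepsilon^2(g_0+g_2\cos2\varphi)$. Then $k^2-\Omega_k=\nu^2e^{2g}+\frac12g_{\varphi\varphi}-\frac14g_\varphi^2$. This equals $Q+O(n^2\varepsilon^3)$ if
\begin{gather*}
(2\nu^2-\tfrac12)g_1=-n,\qquad 2\nu^2g_0+(\nu^2-\tfrac18)g_1^2=-\tfrac{\nu^2}6-\tfrac n2,\\
(2\nu^2-2)g_2+(\nu^2+\tfrac18)g_1^2=-\tfrac{5n}6.
\end{gather*}
The numbers $g_0,g_1,g_2$ are bounded, and $\kappa_n\coloneqq-g_0-\frac14g_1^2\ge\frac1{12}$. We have $\oint k=2\pi\nu(1-\kappa_n\varepsilon^2+O(\varepsilon^3))$. Lemma~\ref{lem:crit} gives an integer $j=2\nu(1-\kappa_n\varepsilon^2+O(\varepsilon^3))$. Then $4\nu^2-j^2$ is a positive integer of size $O(n^2\varepsilon^2)$, which proves the claim.

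We now apply the lemma in the variable $s$, with $k=\sqrt{Q_n}$. Here $|\Omega_k|\lesssim\varepsilon/n$, so
\begin{equation}\label{bad}
\dist\bigl(n\Psi(E,\tfrac1n),\pi\Z\bigr)\lesssim\frac\varepsilon{n^2},\qquad\Psi(E,z)\coloneqq\oint\sqrt{1-z\xi^{-2}}\diff s.
\end{equation}
Define an analytic coordinate $\xi=\Xi(Y)$ near $1$ by $\xi^2-2\ln\xi-1=2Y^2$ and $\Xi'(0)=1$. Then
\[
\Psi=\frac1{\sqrt2}\int_0^{2\pi}\Bigl(\sqrt{1-z\,\Xi^{-2}}\;\Xi'\Bigr)(\varepsilon\cos\alpha)\diff\alpha.
\]
This is even in $\varepsilon$, so $\Psi$ is analytic near $(E,z)=(1,0)$. Since $\Psi(E,0)=2\ell(E)$, \eqref{lind} gives $\partial_E\Psi(1,0)\ne0$. For $h$ small and $n$ large, the set of $E\in(1,1+h)$ which satisfy \eqref{bad} therefore has measure $O((1+nh)h^{1/2}n^{-3})$. The sum over $n\gtrsim h^{-1/2}$ is $O(h^{3/2})$.
\end{proof}

\section{Nonlinear instability}\label{sec:inst}

We begin with elementary properties of the nonlinearity.

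\begin{lem}\label{lem:F}
For $z,v\in\C$, $v\neq0$, and $b>0$,
\begin{gather}
|F(z+v)-F(z)-v\ln b|\lesssim|v|\Bigl(1+\Bigl|\ln\frac{|z|+|v|}b\Bigr|\Bigr),\label{F1}\\
F(z+v)-F(z)-F(v)=v\ln\frac{|z|}{|v|}+O(|v|)\qquad\text{if }|v|\le|z|.\label{F2}
\end{gather}
If $F_J$ is the Taylor polynomial of degree $J\ge1$ of $F(1+z)$ in $(z,\bar z)$, then $|F(1+z)-F_J(z)|\le C_J|z|^{J+1}$ for all $z\in\C$.
\end{lem}

\begin{proof}
The identity $F(bz)=bF(z)+bz\ln b$ reduces \eqref{F1} to the case $|z|+|v|=b=1$. It is then clear for $|v|\ge\frac13$, and follows from the mean value theorem otherwise. The choice $b=|z|$ gives \eqref{F2}. The last bound is Taylor's formula for $|z|\le\frac12$. For $|z|\ge\frac12$, each of the two terms is $O(|z|^{J+1})$.
\end{proof}

The rate $\mu$ is smaller than the rate in \eqref{L2est}. We make up for this with approximate solutions of high order, following Grenier \cite{Grenier}; see \cite{CLC} for this method in the context of multi-solitons. The perturbation is not small compared with $B$ in the tails. This is harmless, because the Taylor bound above is global and polynomials belong to every $L^q(\gamma)$, $q<\infty$.

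Fix a breather \eqref{breather} of level $E\in\U$, and $n\ge3$ with $\mu_n(E)=\mu(E)\eqqcolon\mu$. The system \eqref{mode} has solutions $e^{\pm\mu t}b_\pm(t)$, where $b_\pm$ is $2T$-periodic and never vanishes.

\begin{lem}\label{lem:app}
Fix a sign $\pm$ and $J\ge1$. There are polynomials $w_1=b_\pm h_n,w_2,\dots,w_J$ in $y$, with smooth $2T$-periodic coefficients, with the following property. For $\alpha\in\R$ and $\varrho(t)=\alpha e^{\pm\mu t}$, the function
\[
U^\pm\coloneqq B\,\Bigl(1+\sum_{j=1}^J\varrho^jw_j\Bigr)
\]
solves \eqref{lognls} with a right-hand side of $L^2$ norm $O(|\varrho|^{J+1})$, as long as $|\varrho|\le1$. Moreover $\dist_{L^2}(U^\pm(t),\mathcal G)\ge c|\varrho(t)|$ whenever $|\varrho(t)|$ is small. The constants do not depend on $\alpha$ or $t$.
\end{lem}

\begin{proof}
Replace $F(1+z)$ by $F_J(z)$ in \eqref{eqw}. The coefficient of $\varrho^j$ vanishes if
\[
i(\partial_t\pm j\mu)w_j-r^{-2}\mathcal Aw_j+\Re w_j=P_j,
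\]
where $P_1=0$ and $P_j$ is a polynomial in $w_l$, $\bar w_l$, $l<j$. This holds for $j=1$. For $j\ge2$, expand $P_j$ along finitely many $h_m$. Each component gives a forced planar system, with monodromy $e^{\mp2j\mu T}\mathcal M_m^2$ over the period $2T$. This matrix does not have the eigenvalue $1$, because $\mu_m\le\mu<j\mu$. So there is a periodic solution. By Lemma~\ref{lem:F}, the remaining error in \eqref{eqw} is bounded by $|\varrho|^{J+1}$ times a fixed polynomial in $y$.

Now let $g\in\mathcal G$ be at distance $D\le|\varrho|$ from $U^\pm(t)$, and let $g_m$ be the Hermite coefficients of $g/B(t)$. Then
\[
g_0-1,\quad g_1,\quad g_2,\quad g_n-\varrho b_\pm\qquad\text{are all }O(D+\varrho^2).
\]
Since $g$ is Gaussian,
\[
\sum_mg_m\frac{\zeta^m}{\sqrt{m!}}=\int\frac gB\,e^{\sqrt2\,\zeta y-\zeta^2/2}\diff\gamma=g_0\,e^{\beta_1\zeta+\beta_2\zeta^2}
\]
for some $\beta_1,\beta_2\in\C$. The coefficients of $\zeta$ and $\zeta^2$ show that $\beta_1$ and $\beta_2$ are $O(D+\varrho^2)$. Hence so is $g_n$. Thus $|\varrho|\lesssim D+\varrho^2$, which gives the last claim.
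\end{proof}

From now on we fix $J$ such that $(J+1)\mu>1$.

\begin{proof}[Proof of Theorem \ref{th:inst}]
Let $d=1$. Take $\varrho=\delta e^{\mu t}$, and let $u_\delta$ be the solution with $u_\delta(0)=U^+(0)$. By \eqref{L2est}, as long as $\varrho\le1$,
\[
\norm{u_\delta(t)-U^+(t)}_{L^2}\lesssim\int_0^te^{t-t'}\varrho(t')^{J+1}\diff t'\lesssim\varrho(t)^{J+1}.
\]
At time $t_\delta$ we have $\varrho=\delta_0$, and the distance to $\mathcal G$ is at least $c\delta_0-C\delta_0^{J+1}\eqqcolon\varepsilon_0$. This is positive if $\delta_0$ is small.

For $d\ge2$, let $B'=B^2\otimes\dots\otimes B^d$. Then $u_\delta\otimes B'$ is a solution. The map $g\mapsto\norm{B'}_{L^2}^{-2}\int g\,\overline{B'}\diff x_2\cdots\diff x_d$ has norm $\norm{B'}_{L^2}^{-1}$ from $L^2(\R^d)$ to $L^2(\R)$. It sends Gaussians to Gaussians and $u_\delta\otimes B'$ to $u_\delta$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:multi}]
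Let $V^\pm=U^\pm\otimes B'+\sum_{k\ge2}B_k$. The widths of a Gaussian solution stay bounded \cite{F2}. So, while $|\varrho|\le1$, the $k$-th term of $V^\pm$ is $O(e^{-c|x-v_kt|^2})$, where $v_k$ is the velocity of $B_k$. By \eqref{F2}, $|F(\sum z_k)-\sum F(z_k)|\lesssim\sum_{j\ne k}|z_jz_k|^{1/2}$. Hence $V^\pm$ solves \eqref{lognls} up to an error $O(|\varrho|^{J+1}+e^{-ct^2})$ in $L^2$.

For (ii), take $\varrho=\delta e^{\mu(t-\tau)}$ and $u(\tau)=V^+(\tau)$, and repeat the previous proof. The additional error is $O(e^{t_\delta-c\tau^2})$, which tends to $0$ as $\tau\to\infty$.

For (i), take $\varrho=\alpha e^{-\mu t}$ and $t_0\ge0$ with $|\varrho(t_0)|\le1$. For $\tau\ge t_0$, let $u^\tau$ be the solution with $u^\tau(\tau)=V^-(\tau)$. By \eqref{L2est},
\begin{equation}\label{back}
\norm{u^\tau(t)-V^-(t)}_{L^2}\le C_\alpha e^{-(J+1)\mu t},\qquad t_0\le t\le\tau.
\end{equation}
For $\tau'\ge\tau$ we deduce $\norm{u^{\tau'}(t_0)-u^\tau(t_0)}_{L^2}\le C_\alpha e^{\tau-(J+1)\mu\tau}$, so $u^\tau(t_0)$ converges in $L^2$. The masses and energies of the $u^\tau$ are bounded. By the Gagliardo--Nirenberg inequality, so are $\norm{u^\tau}_{H^1}$ and $\int|u^\tau|^2\bigl|\ln|u^\tau|\bigr|$. The limit thus belongs to $W$, by Fatou's lemma. The solution $u_\alpha$ with this datum at $t_0$ satisfies \eqref{back} for all $t\ge t_0$. Hence
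\[
u_\alpha-\sum B_k=\alpha e^{-\mu t}\,b_-h_n(x_1/r)\,B_1+O(e^{-2\mu t})\quad\text{in }L^2,
\]
and the $u_\alpha$ are pairwise distinct.
\end{proof}

\section{Nonlinear superposition}\label{sec:sup}

In this section $d=1$. We write $B_k(t,x)=B^k(t,x-x_k)$, $M_k=\norm{B_k}_{L^2}^2$, $y_k=(x-x_k)/r_k(t)$ and $G=\sum B_k$. Constants may depend on the $B^k$, but not on the centers $x_k$ nor on $u$. The difference $v=u-G$ solves
\begin{equation}\label{eqv}
i\partial_tv+\tfrac12\partial_x^2v=-\bigl(F(G+v)-F(G)\bigr)-S,\qquad S\coloneqq F(G)-\sum F(B_k).
\end{equation}
Set
\[
\omega\coloneqq e^{-L^2/(8r_+^2)},\qquad\beta\coloneqq\omega+\sup_{t\in\R}\norm{S(t)}_{L^2},
\]
with $\omega=\beta=0$ if $N=1$. By \cite[Lemma~3.2]{F1}, $\beta\lesssim L^{3/2}\omega$ for large $L$. Theorem~\ref{th:rate} follows from the conservation of mass when $L$ is bounded, so we assume that $L$ is large.

To a small $\delta>0$ we associate the large number $R$ defined by
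\[
e^{-R^2/2}=\delta.
\]
Thus $B_k$ has size $\delta$ where $|y_k|=R$.

\subsection{Low modes and high modes}

Let $z_k=v/B_k$ and $\zeta_k=(G-B_k)/B_k$. By \eqref{lens} and \eqref{eqv}, in the variables $(t,y_k)$,
\begin{equation}\label{eqz}
i\partial_tz_k=r_k^{-2}\mathcal Az_k-\Re z_k-\mathcal R(z_k,\zeta_k)-\frac S{B_k},
\end{equation}
where $\mathcal R(z,\zeta)\coloneqq F(1+\zeta+z)-F(1+\zeta)-\Re z$. This remainder satisfies
\begin{equation}\label{Rbound}
|\mathcal R|\lesssim\min(|z|^2,|z|^{3/2})+|\zeta|,\qquad\text{and}\qquad|\mathcal R|\lesssim|z|(|z|+|\zeta|)\quad\text{if }|\zeta|\le\tfrac12.
\end{equation}
Indeed, both bounds follow from Taylor's formula when $|z|\le\frac14$ and $|\zeta|\le\frac12$. When $|z|\ge\frac14$, \eqref{F1} gives $|\mathcal R|\lesssim|z|\ln(2+|z|+|\zeta|)$. When $|z|\le\frac14$ and $|\zeta|\ge\frac12$, it gives $|\mathcal R|\lesssim\ln(2+|\zeta|)$.

Define
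\begin{gather*}
c_{k,m}\coloneqq\int z_kh_m\diff\gamma=\frac1{M_k}\int v\,\overline{B_k}\,h_m(y_k)\diff x,\\
s_{k,m}\coloneqq\frac1{M_k}\int S\,\overline{B_k}\,h_m(y_k)\diff x,\qquad
\iota_{k,m}\coloneqq\sum_{j\ne k}\int|B_jB_kh_m(y_k)|\diff x.
\end{gather*}
Clearly $|c_{k,m}|\lesssim\norm v_{L^2}$ and $|s_{k,m}|\lesssim\beta$. A Gaussian integration gives $\iota_{k,m}\le C_mL^m\omega^2\le C_m'\beta$. Each fixed mode follows the linearized equation, with an almost quadratic error.

\begin{lem}\label{lem:low}
We have
\[
i\dot c_{k,m}=mr_k^{-2}c_{k,m}-\Re c_{k,m}-s_{k,m}-e_{k,m},
\]
where $|e_{k,m}(t)|\le C_m(\delta^2R^m+\iota_{k,m}(t))$ whenever $\norm{v(t)}_{L^2}\le\delta\le\frac12$.
\end{lem}

\begin{proof}
Project \eqref{eqz} on $h_m$ and use the first bound in \eqref{Rbound}. The term $|\zeta_k|$ gives $\iota_{k,m}$. By Hölder's inequality, the other term gives at most a constant times
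\[
\int_{|y_k|\le R}|v|^2|h_m|\diff x+\delta^{3/2}\Bigl(\int_{|y_k|\ge R}|B_k|^2h_m^4\diff x\Bigr)^{1/4}\le C_m\delta^2R^m.\qedhere
\]
\end{proof}

The high modes do not follow the linearized equation, but their total mass is almost conserved. Set
\[
\mathcal H_K(t)\coloneqq\norm{v(t)}_{L^2}^2-\sum_k\sum_{m\le K}M_k|c_{k,m}(t)|^2.
\]

\begin{prop}\label{prop:high}
There is $C>0$ and, for each $K\ge1$, there are $C_K,\delta_K>0$ with the following property. If $\beta\le\delta\le\delta_K$, $\norm{v(t_1)}_{L^2}\le\delta$ and $0\le t_2-t_1\le1$, then
\[
|\mathcal H_K(t_2)-\mathcal H_K(t_1)|\le\frac CK\,\delta^2+C_K\,\beta\delta.
\]
\end{prop}

The proof is given in Section~\ref{sec:high}. We use the proposition in the following form.

\begin{cor}\label{cor:high}
For every $\eta>0$ there are $K$, $A\ge2$ and $\delta_*>0$ with the following property. Let $\delta(\cdot)$ be a positive function with $\dot\delta\ge\eta\delta$ and $\delta(0)\ge A(\norm{v(0)}_{L^2}+\beta)$. If $\norm v_{L^2}\le\delta\le\delta_*$ on $[0,t]$, then
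\[
\norm{v(t)}_{L^2}^2\le\frac12\,\delta(t)^2+\sum_k\sum_{m\le K}M_k|c_{k,m}(t)|^2.
\]
\end{cor}

\begin{proof}
Apply the proposition on the intervals $[t-j-1,t-j]\cap[0,t]$, with the value $\delta(t-j)\le e^{-\eta j}\delta(t)$, and sum over $j$. We get
\[
\mathcal H_K(t)\le\Bigl(\frac1{A^2}+\frac{C/K+C_K/A}{1-e^{-2\eta}}\Bigr)\delta(t)^2.
\]
Choose $K$ large, and then $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
We may assume that $\delta_{\rm in}\coloneqq\norm{v(0)}_{L^2}+\beta>0$. Take $K,A,\delta_*$ from Corollary~\ref{cor:high}, and set $\delta(t)=A'\delta_{\rm in}e^{(\mu+\eta)t}$ with $A'\ge A$. Suppose that $\norm v_{L^2}\le\delta\le\delta_1$ on $[0,t]$, where $\delta_1\le\delta_*$. For $m\le K$, the propagator of \eqref{mode} from $t'$ to $t$ is $O(e^{(\mu+\eta/2)(t-t')})$. The forcing term in Lemma~\ref{lem:low} is $O(\beta+\delta^{3/2})$. By Duhamel's formula,
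\[
|c_{k,m}(t)|\le C\Bigl(\frac{\delta(t)}{A'}+\delta(t)^{3/2}\Bigr),
\]
with $C$ independent of $A'$. If $A'$ is large and $\delta_1$ is small, the corollary gives $\norm{v(t)}_{L^2}^2\le\frac34\delta(t)^2$. By continuity, $\norm{v(t)}_{L^2}\le\delta(t)$ as long as $\delta(t)\le\delta_1$. When $\delta(t)\ge\delta_1$, the conservation of mass gives $\norm{v(t)}_{L^2}\le\norm{v(0)}_{L^2}+2\sum M_k^{1/2}\lesssim\delta(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:life}}

Part (i) follows from Theorem~\ref{th:rate}, with $\mu=0$ and $\eta$ arbitrarily small. We turn to (ii), with $B_1=B$ and $B_2=e^{i\theta}B(t,\cdot-L)$. Let $t_0\in(0,T)$ be the time at which $r=r_+$. We first show that the breathers give each other a short kick whenever they reach their maximal width.

\begin{lem}\label{lem:kick}
For each $m$, uniformly in $t$ and for $k=1,2$,
\[
\norm{S(t)}_{L^2}\lesssim\omega L^{-1/2},\qquad\int_t^{t+1}|s_{k,m}|\lesssim\omega^2L^m,\qquad\int_t^{t+1}\iota_{k,m}\lesssim\omega^2L^{m-1}.
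\]
There is $\Gamma>0$ such that, as $L\to\infty$, the measure $\omega^{-2}L^{-n}s_{1,n}(t)\diff t$ converges vaguely to $\Gamma e^{i\theta}$ times the sum of the Dirac masses at the points $t_0+jT$, $j\in\Z$.
\end{lem}

\begin{proof}
By symmetry we may take $k=1$. With $X=x-L/2$,
\[
B_2\overline{B_1}=\frac{\kappa^2}r\exp\Bigl[i\theta-\frac{L^2}{4r^2}-\frac{X^2}{r^2}-i\,\frac{\dot r}rLX\Bigr],\qquad\ln\frac{|B_1|}{|B_2|}=-\frac{LX}{r^2}.
\]
By \eqref{F2}, $|S|\lesssim\omega(1+L|X|)e^{-L|X|/(2r_+^2)}$, which gives the first bound. From \eqref{F2} we also get
\[
S\,\overline{B_1}=\mathbf 1_{X<0}\,\frac{L|X|}{r^2}\,B_2\overline{B_1}+O(|B_1B_2|).
\]
Let $g=-\ddot r(t_0)>0$, and write $t=t_0+jT+\tau/L$ with $|\tau|\le LT/2$. Then $e^{-L^2/(4r^2)}\le\omega^2e^{-c\tau^2}$ and $|h_m(x/r)|\lesssim L^m(1+|X|)^m$. The other two bounds follow.

For fixed $\tau$ and $X$, we have $\omega^{-2}e^{-L^2/(4r^2)}\to e^{-g\tau^2/(4r_+^3)}$ and $L\dot r\to-g\tau$, while $L^{-n}h_n(x/r)$ tends to a positive constant. By dominated convergence, the last claim holds with $\Gamma$ a positive multiple of
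\[
\int_{-\infty}^0|X|\,e^{-X^2/r_+^2}\int_\R e^{-g\tau^2/(4r_+^3)}\,e^{ig\tau X/r_+}\diff\tau\diff X.
\]
The inner integral is the Fourier transform of a Gaussian, so it is positive.
\end{proof}

Write $\mu=\mu(E)$ and $Y(t)\coloneqq\omega^2L^ne^{\mu t}$. We show that there is $y_*>0$ such that, for $L$ large and $Y(t)\le y_*$,
\begin{equation}\label{twosided}
\norm{v(t)}_{L^2}\lesssim\omega e^{\mu t/4}+Y(t),\qquad\text{and}\qquad\norm{v(t)}_{L^2}\gtrsim Y(t)\quad\text{if }t\ge\ln L.
\end{equation}
We take $y_*\le1$, so that $\omega e^{\mu t/4}\le\omega^{1/2}$ in this range. For small $\varepsilon$, \eqref{twosided} then gives $Y(T_L(\varepsilon))\asymp\varepsilon$ when $L$ is large. This is the statement of the theorem.

\emph{Upper bound.} We use Corollary~\ref{cor:high} with $\eta=\mu/4$ and
\[
\delta(t)=A_1\,\omega e^{\mu t/4}+A_2Y(t).
\]
Here $A_1$ is fixed so that $A_1\omega\ge A\beta$, which is possible by Lemma~\ref{lem:kick}. Suppose that $\norm v_{L^2}\le\delta\le\delta_*$ on $[0,t]$. Since $\delta\ge\omega$, we have $R\lesssim L$. According to which term of $\delta$ is the larger,
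\begin{equation}\label{quad}
\delta^2R^m\lesssim\omega^2L^me^{\mu t/2}+(A_2Y)^{3/2}.
\end{equation}
Here and in the next lines, the constants do not depend on $A_2$.

Let $m\le K$, and recall that $c_{k,m}(0)=0$. If $\mu_m=\mu$, then $m\le n$ and the propagator of \eqref{mode} is $O(e^{\mu(t-t')})$. Lemmas~\ref{lem:low} and~\ref{lem:kick} give $|c_{k,m}|\lesssim Y+(A_2Y)^{3/2}$. For the other $m\le K$, the propagator is $O(e^{\mu'(t-t')})$ for some $\mu'\in(\frac\mu2,\mu)$, and $|c_{k,m}|\lesssim\omega^2L^Ke^{\mu't}+(A_2Y)^{3/2}$. For large $L$, the term $\omega^2L^Ke^{\mu't}$ is at most $Y$ if $e^{\mu t}\ge\omega^{-1/2}$, and at most $\omega^{3/2}L^K$ otherwise. In all cases,
\[
|c_{k,m}|\le C\bigl(Y+(A_2Y)^{3/2}+\omega^{3/2}L^K\bigr).
\]
Choose $A_2$ large, then $y_*$ small, then $L$ large. The corollary gives $\norm{v(t)}_{L^2}^2\le\frac34\delta(t)^2$ for $Y(t)\le y_*$. The upper bound follows by continuity.

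\emph{Lower bound.} Let $c_-(t)=e^{-\mu t}b_-(t)$ be the decaying Floquet solution of index $n$. It satisfies $c_-(t+T)=\Lambda c_-(t)$, with $\Lambda$ real and $|\Lambda|<1$. The system \eqref{mode} preserves areas, so Lemma~\ref{lem:low} gives
\begin{equation}\label{wronsk}
\Im(\overline{c_-}\,c_{1,n})(t)=\Re\int_0^t\overline{c_-}\,(s_{1,n}+e_{1,n})\diff t'.
\end{equation}
By Lemma~\ref{lem:kick} and the decay of $c_-$, the contribution of $s_{1,n}$ is $\omega^2L^n(\Gamma_\theta+o(1))$, uniformly for $t\ge\ln L$, where
\[
\Gamma_\theta=\frac\Gamma{1-\Lambda}\,\Re\bigl(e^{i\theta}\,\overline{c_-(t_0)}\bigr).
\]
This number vanishes exactly for $\theta$ in a set $\theta_0+\pi\Z$. As $r$ is even about $t_0$, the function $\overline{c_-(2t_0-t)}$ also solves \eqref{mode}. If $c_-(t_0)$ were real or imaginary, this growing solution would equal $\pm c_-$. Hence $\theta_0\notin\frac\pi2\Z$.

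It remains to bound the contribution of $e_{1,n}$. The term $\iota_{1,n}$ gives $O(\omega^2L^{n-1})$. For $t'\le\frac14\ln L$, \eqref{L2est} and Lemma~\ref{lem:kick} give $\norm v_{L^2}\lesssim\omega L^{-1/4}$. By Lemma~\ref{lem:low}, these times contribute $O(\omega^2L^{n-1/2})$. For later times we use \eqref{quad}, and get at most
\[
C\int_{\frac14\ln L}^te^{-\mu t'}\bigl(\omega^2L^ne^{\mu t'/2}+Y(t')^{3/2}\bigr)\diff t'\lesssim\omega^2L^n\bigl(L^{-\mu/8}+y_*^{1/2}\bigr).
\]
Suppose that $\Gamma_\theta\ne0$, and decrease $y_*$ if necessary. Then the right-hand side of \eqref{wronsk} has modulus at least $\frac12|\Gamma_\theta|\omega^2L^n$ for large $L$. Therefore $\norm{v(t)}_{L^2}\gtrsim|c_{1,n}(t)|\gtrsim Y(t)$. This proves \eqref{twosided} and the theorem.\qed

\subsection{Proof of Proposition \ref{prop:high}}\label{sec:high}

Let $I=[t_1-1,t_1+2]$. By \eqref{L2est}, $\norm v_{L^2}\lesssim\delta$ on $I$. Set $R_1=R-R^{-3/4}$. We call $\{|y_k|\le R_1\}$ the $k$-th \emph{core}, $\{R_1\le|y_k|\le R\}$ the $k$-th \emph{layer}, and $\{R-2\le|y_k|\le R+2\}$ the $k$-th \emph{band}.

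Let $\delta$ be small. In the $k$-th core, $|B_k|\gtrsim\delta e^{R^{1/4}}$, so $|B_k|\ge R^6\delta$. On the other hand, $|B_j|\lesssim\omega\le\delta$ where $|x-x_j|\ge L/2$. The $k$-th core is thus contained in $\{|x-x_k|<L/2\}$. The cores are disjoint, and in the $k$-th one we have $|B_j|\lesssim\delta$ for $j\ne k$, hence $|\zeta_k|\lesssim R^{-6}$. The $k$-th band lies within a bounded distance of this core. So in this band $|y_j|\ge R-C$ for all $j$, and
\begin{equation}\label{band}
e^{-CR}\delta\le|B_k|\le e^{CR}\delta,\qquad|G|\le e^{CR}\delta.
\end{equation}

\emph{Step 1: a cubic estimate.} We claim that
\begin{equation}\label{cubic}
\int_I\int_{|y_k|\le R+2}|v|^3\diff x\diff t\lesssim R^5\delta^3.
\end{equation}
Let $\chi\in\mathcal C_c^\infty(\R)$. On bounded time intervals, the map $f\mapsto\chi e^{it\partial_x^2/2}f$ is bounded from $L^2$ to $L^2_tH^{1/2}_x$, by the local smoothing effect \cite{CoS}. It is also bounded from $\langle x\rangle L^2$ to $L^2_tH^{-1}_x$, by duality with $\norm{\langle x\rangle e^{-it\partial_x^2/2}(\chi g)}_{L^2}\lesssim\norm g_{H^1}$. By interpolation, it is bounded from $\langle x\rangle^{1/6}L^2$ to $L^2_tH^{1/4}_x\subset L^2_tL^4_x$.

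Fix $x_0\in\R$. We use \eqref{F1}, the boundedness of $G$, and the inequality $|v|\ln(b/|v|)\le b$ with $b=\delta\langle x-x_0\rangle^{-1}$. This gives
\[
|F(G+v)-F(G)|\lesssim|v|\bigl(1+\bigl|\ln|v|\bigr|\bigr)\lesssim|v|\bigl(R^2+\ln\langle x-x_0\rangle\bigr)+\frac\delta{\langle x-x_0\rangle}+|v|^2.
\]
The right-hand side of \eqref{eqv} is therefore the sum of a term of size $O(R^2\delta)$ in $\langle x-x_0\rangle^{1/6}L^2$ and a term of size $O(\delta^2)$ in $L^1$. In Duhamel's formula, we apply the above bound to the first term and the dispersive estimate to the second. Hence $v$ has norm $O(R^2\delta)$ in $L^2(I,L^4(x_0,x_0+1))$. Now $\int|v|^3\le\norm v_{L^2}\norm v_{L^4}^2$, and \eqref{cubic} follows by summing over $O(R)$ unit intervals.

\emph{Step 2: the equation near one breather.} We fix $k$ and omit it from $r_k$ and $y_k$. Let $f=\pi^{-1/4}e^{-y^2/2}z_k$, so that $M_k|f|^2\diff y=|v|^2\diff x$. Then \eqref{eqz} reads
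\begin{equation}\label{eqf}
i\partial_tf=r^{-2}Hf-\mathcal N,\qquad H\coloneqq\tfrac12(-\partial_y^2+y^2-1),
\end{equation}
where $M_k|\mathcal N|^2\diff y=\bigl|F(G+v)-F(G)-v\ln|B_k|+S\bigr|^2\diff x$. We claim that
\begin{equation}\label{Nbound}
\norm{\mathcal N}_{L^2(I\times\text{core})}\lesssim\delta,\qquad\norm{\mathcal N}_{L^2(I\times\text{band})}\lesssim R\delta.
\end{equation}
The term $S$ is $O(\delta)$ in $L^2$. For the other terms we use \eqref{F1} with $b=|B_k|$. In the core it gives the bound $C|v|(1+|z_k|^{1/2})$, and $\iint|v|^2|z_k|\lesssim\delta^2/R$ by \eqref{cubic}. In the band, \eqref{band} gives the bound
\[
C|v|\Bigl(R+\Bigl|\ln\frac{|v|}\delta\Bigr|\Bigr)\lesssim R|v|+\delta+|v|\Bigl(e^{-R}\frac{|v|}\delta\Bigr)^{1/2},
\]
and we use \eqref{cubic} again. This proves \eqref{Nbound}.

\emph{Step 3: the layer carries little mass.} We claim that
\begin{equation}\label{layer}
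\int_{t_1}^{t_2}\int_{\text{layer}}|f|^2\diff y\diff t\lesssim R^{-1/4}\delta^2.
\end{equation}
The argument is a damped version of the inhomogeneous smoothing estimate of \cite{KPV}. We use the time $s$, with $\diff s=r^{-2}\diff t$. Let $\tilde f=\tilde\chi\,e^{iR^2s/2}f$, where $\tilde\chi(s,y)$ is a cutoff with bounded derivatives, supported in $I\times\text{band}$ and equal to $1$ on $[t_1,t_2]\times\text{layer}$. In the band, $y^2-R^2=O(R)$. So \eqref{eqf} and \eqref{Nbound} give
\[
\bigl(i\partial_s+\tfrac12\partial_y^2+iR\bigr)\tilde f=\partial_yg_1+g_2,\qquad\norm{g_1}_{L^2_{s,y}}\lesssim\delta,\qquad\norm{g_2}_{L^2_{s,y}}\lesssim R\delta,
\]
where $g_1$ is supported in the band.

Take the Fourier transform in $s$. The operator becomes $\frac12(\partial_y^2+\nu^2)$, with $\Im\nu^2=2R$ and $\Im\nu>0$. Its inverse is the convolution with $\mathcal K(y)=e^{i\nu|y|}/(i\nu)$. We have $|\mathcal K'|\le1$. Since $|\nu|\Im\nu\ge R$ and $|\nu|^2\ge R$, we also have $\norm{\mathcal K}_{L^2}^2=(|\nu|^2\Im\nu)^{-1}\le R^{-3/2}$. The band has bounded length, so the Cauchy--Schwarz inequality and Plancherel's theorem yield
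\[
\sup_y\norm{\tilde f(\cdot,y)}_{L^2_s}\lesssim\norm{g_1}_{L^2_{s,y}}+R^{-3/4}\norm{g_2}_{L^2_{s,y}}\lesssim R^{1/4}\delta.
\]
The layer has length $2R^{-3/4}$, and \eqref{layer} follows.

\emph{Step 4: the variation of the mass of $v$.} By \eqref{eqv}, $\frac{\diff}{\diff t}\norm v_{L^2}^2=\int D\diff x+O(\beta\delta)$, where
\[
D\coloneqq-2\Im\bigl(\bar v\,(F(G+v)-F(G))\bigr)=2|G|^2\,\Im\frac vG\;\ln\Bigl|1+\frac vG\Bigr|.
\]
We have $|D|\le2|v|^2$ by \eqref{CH}. Together with the last expression, this also gives $|D|\lesssim|v|^{3/2}|G|^{1/2}$. The layers contribute $O(R^{-1/4}\delta^2)$ to $\iint D$, by \eqref{layer}. On the set where $|y_k|\ge R$ for all $k$, we have $\int|G|^2\lesssim\delta^2/R$. By Hölder's inequality, this set also contributes $O(R^{-1/4}\delta^2)$. In the $k$-th core, the second bound in \eqref{Rbound} gives
\[
D=|B_k|^2\Im z_k^2+O\bigl(|v|^2(|z_k|+|\zeta_k|)\bigr),
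\]
and the error contributes $O(\delta^2/R)$.

Let $\chi(y)$ be a cutoff equal to $1$ for $|y|\le R_1$ and to $0$ for $|y|\ge R$, with $|\chi^{(j)}|\lesssim R^{3j/4}$ for $j\le2$. Writing $f_k$ for the function of Step~2 and using \eqref{layer} once more, we obtain
\begin{equation}\label{massvar}
\Bigl[\norm v_{L^2}^2\Bigr]_{t_1}^{t_2}=\sum_kM_k\Im\int_{t_1}^{t_2}\!\!\int(\chi f_k)^2\diff y\diff t+O(R^{-1/4}\delta^2+\beta\delta).
\end{equation}

\emph{Step 5: the high modes oscillate.} We omit $k$ again. By \eqref{eqf},
\[
i\partial_t(\chi f)=r^{-2}H(\chi f)+g^{\rm c}+g^{\rm l},
\]
where
\[
g^{\rm c}=-\mathbf 1_{\text{core}}\,\mathcal N,\qquad g^{\rm l}=r^{-2}\bigl(\partial_y(\chi'f)-\tfrac12\chi''f\bigr)-\mathbf 1_{\text{layer}}\,\chi\mathcal N.
\]
The operators $y\partial_y(H+1)^{-1}$ and $y^2(H+1)^{-1}$ are bounded on $L^2$, and $|y|\asymp R$ in the layer. By duality and \eqref{Nbound},
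\[
\norm{g^{\rm c}}_{L^2_{t,y}}\lesssim\delta,\qquad\norm{(H+1)^{-1}g^{\rm l}}_{L^2_{t,y}}\lesssim\Bigl(\frac{R^{3/4}}R+\frac{R^{3/2}+R}{R^2}\Bigr)\delta\lesssim R^{-1/4}\delta.
\]
Let $d_m$ and $g_m$ be the coefficients of $\chi f$ and of $g^{\rm c}+g^{\rm l}$ in the real orthonormal basis $\pi^{-1/4}e^{-y^2/2}h_m$. Then $\int(\chi f)^2\diff y=\sum d_m^2$, and
\[
\frac{\diff}{\diff t}(r^2d_m^2)=-2im\,d_m^2+2r\dot r\,d_m^2-2ir^2d_mg_m.
\]
Divide by $m$, integrate in time and sum over $m>K$. The Cauchy--Schwarz inequality gives
\[
\Bigl|\int_{t_1}^{t_2}\sum_{m>K}d_m^2\diff t\Bigr|\lesssim\Bigl(\frac1K+R^{-1/4}\Bigr)\delta^2.
\]
For $m\le K$, we have $|d_m-c_{k,m}|\lesssim\delta\,\norm{\mathbf 1_{|y|\ge R_1}h_m}_{L^2(\gamma)}=o(\delta)$ as $\delta\to0$. Moreover, by Lemma~\ref{lem:low},
\[
\Bigl|\frac{\diff}{\diff t}|c_{k,m}|^2-\Im c_{k,m}^2\Bigr|\le C_K\,\delta\,(\beta+\delta^2R^K).
\]
Inserting these estimates in \eqref{massvar}, we find
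\[
|\mathcal H_K(t_2)-\mathcal H_K(t_1)|\le\Bigl(\frac CK+o(1)\Bigr)\delta^2+C_K\,\beta\delta,
\]
where $o(1)$ tends to $0$ with $\delta$ for fixed $K$. It suffices to take $\delta_K$ small enough.\qed

\begin{thebibliography}{99}

\bibitem{Ardila} A.~H. Ardila. Orbital stability of Gausson solutions to logarithmic Schrödinger equations. \emph{Electron. J. Differential Equations}, Paper No.~335, 2016.

\bibitem{BCST} W.~Bao, R.~Carles, C.~Su, and Q.~Tang. Regularized numerical methods for the logarithmic Schrödinger equation. \emph{Numer. Math.}, 143, 2019.

\bibitem{BBM76} I.~Bia{\l}ynicki-Birula and J.~Mycielski. Nonlinear wave mechanics. \emph{Ann. Physics}, 100, 1976.

\bibitem{BBM79} I.~Bia{\l}ynicki-Birula and J.~Mycielski. Gaussons: solitons of the logarithmic Schrödinger equation. \emph{Phys. Scripta}, 20, 1979.

\bibitem{Carles} R.~Carles. Logarithmic Schrödinger equation and isothermal fluids. \emph{EMS Surv. Math. Sci.}, 9, 2022.

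\bibitem{CD} R.~Carles and F.~Dong. Propagation of coherent states in the logarithmic Schrödinger equation. arXiv:2501.16809.

\bibitem{CG} R.~Carles and I.~Gallagher. Universal dynamics for the defocusing logarithmic Schrödinger equation. \emph{Duke Math. J.}, 167, 2018.

\bibitem{CS} R.~Carles and C.~Su. Nonuniqueness and nonlinear instability of Gaussons under repulsive harmonic potential. \emph{Comm. Partial Differential Equations}, 47, 2022.

\bibitem{Caz} T.~Cazenave. Stable solutions of the logarithmic Schrödinger equation. \emph{Nonlinear Anal.}, 7, 1983.

\bibitem{CH} T.~Cazenave and A.~Haraux. Équations d'évolution avec non linéarité logarithmique. \emph{Ann. Fac. Sci. Toulouse Math.}, 2, 1980.

\bibitem{CoS} P.~Constantin and J.-C. Saut. Local smoothing properties of dispersive equations. \emph{J. Amer. Math. Soc.}, 1, 1988.

\bibitem{CLC} R.~Côte and S.~Le~Coz. High-speed excited multi-solitons in nonlinear Schrödinger equations. \emph{J. Math. Pures Appl.}, 96, 2011.

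\bibitem{F1} G.~Ferriere. The focusing logarithmic Schrödinger equation: analysis of breathers and nonlinear superposition. \emph{Discrete Contin. Dyn. Syst.}, 40, 2020. Numbering as in arXiv:1910.09436.

\bibitem{F2} G.~Ferriere. Existence of multi-solitons for the focusing logarithmic non-linear Schrödinger equation. \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire}, 38, 2021.

\bibitem{Grenier} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.}, 53, 2000.

\bibitem{Grigis} A.~Grigis. Estimations asymptotiques des intervalles d'instabilité pour l'équation de Hill. \emph{Ann. Sci. École Norm. Sup.}, 20, 1987.

\bibitem{KPV} C.~E. Kenig, G.~Ponce, and L.~Vega. Small solutions to nonlinear Schrödinger equations. \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire}, 10, 1993.

\bibitem{KM} V.~A. Koutvitsky and E.~M. Maslov. Instability of coherent states of a real scalar field. \emph{J. Math. Phys.}, 47, 2006.

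\bibitem{MW} W.~Magnus and S.~Winkler. \emph{Hill's Equation}. Interscience, 1966.

\bibitem{Olver} F.~W.~J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\end{thebibliography}

\end{document}
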